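\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On the number of denominators in Hilbert's 17th Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 11E20, 11E25, 12D15, 14H50, 14P05}

\begin{abstract}
Outside Hilbert's cases, no single denominator represents all
non-negative forms of a given degree as sums of squares. We ask how
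large a vector space of denominators must be, and answer this for
ternary forms in every degree $2d$: the least dimension is
$\binom{d-1}2+1$. We also show that the optimal degree of a multiplier
for ternary forms of degree 12 is 8, and that for the determinant of an
$r\times r$ quaternion matrix it is exactly $r(r-1)$.
\end{abstract}

\maketitle

\section{History and Overview}

Let $P_{n,2d}$ be the cone of real forms of degree $2d$ in $n$ variables
which take no negative value (the {\it psd} forms), and let
$\Sigma_{n,2d}$ consist of the sums of squares of forms (the {\it sos}
forms). Hilbert \cite{Hi1} proved in 1888 that the two cones agree only
when $n\le2$, $d=1$ or $(n,2d)=(3,4)$. By a {\it multiplier} for $F$ we
shall mean a non-zero sos form $Q=\sum r_j^2$ such that $QF=\sum p_i^2$
is also sos. In this case $F=\sum_{i,j}(p_ir_j/Q)^2$. Artin's solution
\cite{Ar} of the 17th Problem says that every psd form has a multiplier.

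The ternary case had been settled by Hilbert \cite{Hi2} in 1893. Given
$F\in P_{3,2d}$, he found a psd form $G$ of degree $2d-4$ with $FG$ sos,
treated $G$ in the same way, and continued until the degree ran out.
Landau \cite{La} observed in 1906 that the denominators can be freed of
one of the variables.

How much must the multiplier vary with $F$? Reznick \cite{Re1} showed
that a power of $\sum x_i^2$ will do when $F$ is positive definite, but
the exponent depends on $F$. He later proved \cite{Re2} that no finite
list of multipliers serves all of $P_{n,2d}$, except in Hilbert's cases.
For ternary forms, Blekherman, Smith and Velasco \cite{BSV} showed that
multipliers of degree $2d-4$ can be necessary. Blekherman, Sinn, Smith
and Velasco \cite{BSSV} improved Hilbert's upper bound and proved that
degree $2d-4$ suffices when $2d=10$; this was the first new exact value
since Hilbert's work. Recently Coleman and Pasechnik \cite{CP} found all
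$(n,2d)$ for which quadratic multipliers suffice.

Our subject is the quantitative question behind \cite{Re2}. If $U$ is a
vector space of forms of a common degree, let $\Sigma(U)$ be the cone of
sums of squares of elements of $U$. We call $U$ a {\it space of
denominators} for $P_{n,2d}$ if every $F\in P_{n,2d}$ has a multiplier
in $\Sigma(U)$. These are exactly the spaces for which the semidefinite
search for a multiplier in $\Sigma(U)$ is a complete test of positivity.
Let $\rho(n,2d)$ be the least dimension of a space of denominators. No
restriction is placed on the degree of $U$. By \cite{Re2},
$\rho(n,2d)=1$ precisely in Hilbert's cases. Our main result is that
\begin{equation}\label{main}
\rho(3,2d)=\binom{d-1}2+1\qquad\text{for every } d\ge1 .
\end{equation}

Two features of Reznick's study \cite{Re3} of Hilbert's construction
point to this answer. He proves the positivity of four families of
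sextics by explicit identities, and in each the multiplier is a
quadratic in only two of the three variables. He also counts the
perturbations available to Hilbert's construction in degree $2d$, and
finds an excess of $\binom{d-1}2$ over those coming from squares. We
shall see that binary multipliers always exist, that they can be taken
of degree $2\binom{d-1}2$, and that a perturbation in Hilbert's style
defeats every smaller space.

The paper is arranged as follows. Section two collects some facts about
linear functionals on forms.

In section three, we prove that every $F\in P_{3,2d}$ has a multiplier
$Q(x,z)$ of degree $(d-1)(d-2)$; see Theorem \ref{upper}. The method,
which counts the signs of a quadratic form attached to a curve without
real points, is that of \cite{BSSV}. Theorem \ref{upper} is a close
relative of their toric criterion, with one polygon replaced by a
segment. We give a short direct proof.

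Sections four and five contain the matching lower bound, Theorem
\ref{lower}: no finite collection of spaces of dimension at most
$\binom{d-1}2$, of any degrees, contains multipliers for all of
$P_{3,2d}$. The idea of using isolated real points of a curve to force
zeros of a multiplier comes from \cite{BSV}, where it is applied to the
space of all forms of one degree. To reach an arbitrary space, we move
these points into general position by degenerating the curve to lines.

In section six, we show that every form in $P_{3,12}$ has a multiplier
of degree 8, and that 8 is best possible. This is the first case beyond
those settled in \cite{BSSV}.

In section seven, we turn to more variables. We show that $\rho(n,4)$
grows at least exponentially with $n$. We then give an explicit family
for which Hilbert's descent of 1893 is exactly optimal: the Study
determinant of degree $2r$ has a multiplier of degree $r(r-1)$ and none
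of lower degree (Theorem \ref{study}).

Our results fall short of a full solution in two respects. We do not
find the optimal {\it degree} of multipliers for $P_{3,2d}$ when
$2d\ge14$, and we give only a lower bound for $\rho(n,2d)$ when $n\ge4$.

\section{Preliminaries}

Let $H_k$ be the space of real ternary forms of degree $k$. Throughout,
\begin{equation}
N_k=\dim H_k=\binom{k+2}2,\qquad g=\binom{d-1}2 .
\end{equation}
``Irreducible'' always means irreducible over $\cc$.

Let $W$ be a finite-dimensional space of real functions on a set. Then
$\Sigma(W)$ is closed. To see this, choose finitely many points at which
no non-zero element of $W$ vanishes simultaneously, let $\tau$ be the
sum of the evaluations at these points, and take a basis of $W$ which is
orthonormal for $\tau(pq)$. Any psd Gram matrix of $S\in\Sigma(W)$ has
trace $\tau(S)$, so the Gram matrices of a convergent sequence are
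bounded. Similarly, if $U\ne0$ is a space of forms, then the set
$\Sigma^1(U)$ of those $Q\in\Sigma(U)$ with integral 1 over the unit
sphere is compact and convex.

\begin{lemma}\label{closed}
Suppose $F_i\to F$, and $U_i\to U$ in a Grassmannian of forms. If each
$F_i$ has a multiplier in $\Sigma(U_i)$, then $F$ has one in
$\Sigma(U)$.
\end{lemma}
\begin{proof}
Take the multipliers $Q_i$ in $\Sigma^1(U_i)$, and write them using
orthonormal bases of the $U_i$ and psd Gram matrices of trace 1. Along a
subsequence the bases and the matrices converge. Thus
$Q_i\to Q\in\Sigma^1(U)$, and $QF=\lim Q_iF_i$ is sos.
\end{proof}

\begin{lemma}\label{separate}
Suppose $0\ne U\subseteq H_m$, and $F\in H_{2d}$ has no multiplier in
$\Sigma(U)$. Let $k=d+m$. Then there is a linear functional $\la$ on
$H_{2k}$ such that
\begin{equation}\label{signs}
\la(p^2)>0\quad(0\ne p\in H_k),\qquad \la(Fr^2)<0\quad(0\ne r\in U).
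\end{equation}
\end{lemma}
\begin{proof}
The compact convex set $F\cdot\Sigma^1(U)$ misses the closed cone
$\Sigma_{3,2k}$. Some functional is therefore negative on the first and
non-negative on the second. Add to it a small positive multiple of
integration over the sphere.
\end{proof}

For a functional $\la$ on $H_{2k}$, let $n_+(\la)$ and $n_-(\la)$ be the
numbers of positive and negative eigenvalues of the quadratic form
$p\mapsto\la(p^2)$ on $H_k$. We use the same notation for a functional
on a finite-dimensional real algebra. These numbers are subadditive, and
do not increase when a quadratic form is pulled back by a linear map. If
$\kappa(P)=\re(cP(\pi))$ with $c\in\cc$ and $\pi\in\cc^3$, then
$n_\pm(\kappa)\le1$, because $\re(w^2)$ is a difference of two real
squares.

\begin{lemma}\label{finite}
Let $A,B$ be relatively prime real ternary forms of positive degrees
$a,b$. Let $L$ be a real linear form which is non-zero at their common
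complex zeros, and let $R=\rr[x,y,z]/(A,B,L-1)$.
\begin{enumerate}
\item We have $\dim R=ab$. Any functional on $H_j$ which vanishes on the
ideal $(A,B)$ is the pullback of a functional on $R$.
\item An element of $R$ which is non-zero at every complex point of $R$
and positive at every real point is the square of a unit.
\end{enumerate}
\end{lemma}
\begin{proof}
The dimension is given by Bezout's Theorem. Since $A,B,L$ is a regular
sequence, $L$ is not a zero-divisor modulo $(A,B)$. Hence
$H_j/(A,B)\to R$ is injective, and (1) follows. For (2), $R$ is a
product of local algebras with residue field $\rr$ or $\cc$, and square
roots of units lift modulo nilpotents.
\end{proof}

The next lemma is a form of the rank reduction used in \cite{BSSV}.

\begin{lemma}\label{drop}
Let $A$ be a real irreducible ternary form, let $k\ge1$, and let $\la$
be a functional on $H_{2k}$ which vanishes on the multiples of $A$. Then
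there exist $B\in H_k$, not divisible by $A$, and
$\kappa(P)=\re(cP(\pi))$ with $\pi\neq 0$, such that $\la-\kappa$
vanishes on $(A,B)$.
\end{lemma}
\begin{proof}
The bilinear form $\la(pq)$ is defined on $H_k/(A)$. If it is
degenerate, take $B$ in its kernel and $c=0$. Otherwise, choose a basis
$\{p_i\}$ in which it is diagonal, with entries $\ep_i=\pm1$.

Let $\pi(t)\in\cc^3$ be a local holomorphic parametrization of the curve
$A=0$. The functions $p_i(\pi(t))$ are linearly independent, since $A$
is irreducible. Therefore
$\sum\ep_ip_i(\pi(t))\overline{p_i(\pi(t'))}$ is not identically zero.
This function is holomorphic in $t$ and antiholomorphic in $t'$, so it
cannot vanish identically on $t=t'$. We obtain a point $\pi$ with
$A(\pi)=0$ and $\sum\ep_i|p_i(\pi)|^2\ne0$. Put
\begin{equation}
B=\sum_i\ep_i\re(p_i(\pi))\,p_i,\quad\text{so that}\quad
2B(\pi)=\sum_i\ep_i|p_i(\pi)|^2+\sum_i\ep_ip_i(\pi)^2 .
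\end{equation}
Multiplying $\pi$ by a complex number of modulus 1 fixes the first sum
and rotates the second, so we may assume $B(\pi)\ne0$. In particular,
$A$ does not divide $B$. For $q\in H_k$ we have $\la(Bq)=\re q(\pi)$, as
one checks on the $p_i$ and on multiples of $A$. Hence $c=1/B(\pi)$ has
the required property.
\end{proof}

\section{Binary multipliers}

On a curve without real points, a functional can have only a limited
number of positive squares.

\begin{proposition}\label{curve}
Let $F\in H_{2d}$ be positive definite and irreducible, and let $k\ge1$.
If a functional $\la$ on $H_{2k}$ vanishes on the multiples of $F$, then
$n_+(\la)\le dk+1$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{drop} with $A=F$. By Lemma \ref{finite}, $\la-\kappa$
is the pullback of a functional $\mu$ on an algebra $R$ of dimension
$2dk$. There are no real points, so $-1=u^2$ in $R$. Multiplication by
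$u$ carries the quadratic form $\mu(r^2)$ to its negative. Thus
$n_+(\mu)=n_-(\mu)\le dk$, and
$n_+(\la)\le n_+(\mu)+n_+(\kappa)\le dk+1$.
\end{proof}

\begin{theorem}\label{upper}
For every $F\in P_{3,2d}$ there is a non-zero psd binary form $Q(x,z)$
of degree $2g=(d-1)(d-2)$ such that $QF$ is sos. In particular,
$\rho(3,2d)\le g+1$.
\end{theorem}
\begin{proof}
Let $U$ be the space of forms of degree $g$ in $x,z$, so that
$\Sigma(U)$ is the cone of psd binary forms of degree $2g$. Irreducible
positive definite forms are dense in $P_{3,2d}$. By Lemma \ref{closed},
we may assume that $F$ is one of them. Suppose $F$ has no multiplier in
$\Sigma(U)$, put $k=d+g$, and take $\la$ as in \eqref{signs}.

The functional $Q\mapsto-\la(FQ)$ is non-negative on psd binary forms of
degree $2g$. It is therefore a non-negative combination of real point
evaluations:
\begin{equation}
-\la(FQ)=\sum_jw_jQ(a_j,c_j),\qquad w_j\ge0,\quad (a_j,c_j)\ne(0,0).
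\end{equation}
Let $\pi_j=(a_j,0,c_j)$, and define
\begin{equation}
\la_1(P)=\la(P)+\sum_jw_j\frac{P(\pi_j)}{F(\pi_j)}\qquad(P\in H_{2k}).
\end{equation}
Then $\la_1(p^2)>0$ for $p\ne0$, and $\la_1(FQ)=0$ for every binary form
$Q(x,z)$ of degree $2g$.

Let $E\subseteq H_{2k}$ consist of the forms of degree at most $2d$ in
$y$. Since $y^{2d}$ occurs in $F$, a multiple $FQ$ lies in $E$ only if
$Q$ is free of $y$. So there is a functional $\la_2$ on $H_{2k}$ which
agrees with $\la_1$ on $E$ and vanishes on all multiples of $F$. Its
quadratic form is positive definite on the space of those $p\in H_k$
which have degree at most $d$ in $y$. Consequently,
\begin{equation}
n_+(\la_2)\ge\sum_{j=0}^d(k-j+1)=dk+g+2d+1-\frac{d(d+1)}2=dk+2 .
\end{equation}
This contradicts Proposition \ref{curve}.
\end{proof}

For $d=2$ we have $g=0$, and recover $P_{3,4}=\Sigma_{3,4}$. For $d=3$
we get a quadratic multiplier in any two prescribed variables. The
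existence of some quadratic multiplier of rank two is proved in
\cite{CP}.

\section{Curves with isolated nodes}

A real node of a plane curve is {\it solitary} if its two branches are
complex conjugates; it is then an isolated real point. We say that
$X\in H_d$ is {\it admissible} if it is irreducible, the curve $X=0$ has
infinitely many real points, and its singularities are exactly $g$
solitary nodes. The rational Harnack curves of \cite{KO} are of this
kind. We recall the simplest one.

\begin{example}\label{harnack}
Let $\gamma(t)=(t^d:(1-t)^d:1)$. If $\gamma(t)=\gamma(t')$ with
$t\ne t'$, then $t\ne0,1,\infty$, and $t'=\zeta t$ and $1-t'=\eta(1-t)$
for $d$-th roots of unity $\zeta,\eta$. These equations can be solved
exactly when $1,\zeta,\eta$ are distinct, and then
\begin{equation}
t=\frac{1-\eta}{\zeta-\eta},\qquad t'=\zeta t=\bar t .
\end{equation}
Since $t$ determines $\zeta$ and $\eta$, there are $g$ pairs
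$\{t,\bar t\}$, and they have distinct images. So $\gamma$ is birational
onto a curve of degree $d$ which has $g$ points with two conjugate
branches. By the genus formula, these points are nodes and there are no
other singularities.
\end{example}

We need admissible curves whose nodes are in general position with
respect to a given space of forms. This is not automatic, because the
$g$ nodes depend on only $3d-1$ parameters. We begin with the
corresponding statement for the {\it vertices} (pairwise intersections)
of a set of lines. The proof adds one line at a time, in the spirit of
the Horace method.

\begin{lemma}\label{star}
Let $U$ be a space of complex ternary forms of a common degree, with
$\dim U\le\binom s2$. Then no non-zero element of $U$ vanishes at all
the vertices of $s$ general lines.
\end{lemma}
\begin{proof}
After multiplying by a power of $z$ and enlarging $U$, we may assume
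that $\dim U=\binom s2$. We must show that the determinant of evaluation
at the vertices is not identically zero as a function of the lines.

The spaces for which it is identically zero form a closed
$GL_3$-invariant subset of a Grassmannian. If this subset is non-empty,
then by Borel's fixed point theorem it contains a space fixed by the
triangular group. When $z=1$, such a space is spanned by a set $\Lambda$
of monomials $x^py^q$ which is closed under the three moves
\begin{equation}\label{moves}
(p,q)\to(p-1,q),\qquad(p,q)\to(p,q-1),\qquad(p,q)\to(p+1,q-1),
\end{equation}
whenever the exponents stay non-negative. Call such a set a {\it
staircase}. It is enough to prove the lemma for staircases. We use
induction on $s$, the case $s\le2$ being trivial.

Suppose $\Lambda$ has columns $p=0,\dots,w-1$, of heights $h_p$. With
$h_w=0$, we have $h_p-h_{p+1}\in\{0,1\}$. Hence
$\binom{h_0+1}2\le\binom s2\le\binom{w+1}2$; that is,
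\begin{equation}\label{size}
h_0\le s-1\le w .
\end{equation}
Fix $0<\theta<1/s$ and give $x^py^q$ the weight $p+(1+\theta)q$. This
orders $\Lambda$ by degree, and by $q$ within each degree. Let $B$
consist of the $s-1$ heaviest of the $w$ column tops. If a move in
\eqref{moves} takes an element of $\Lambda$ to a top, then that element
is a heavier top. It follows that $\Lambda\smallsetminus B$ is a
staircase, of size $\binom{s-1}2$. We make two claims about restrictions
to the line $x+y=1$.

First, if $B'\subseteq\Lambda$ has $s-1$ elements which are independent
on this line, and $B'\ne B$, then $B'$ has smaller total weight than
$B$. Indeed, if $x^py^q\in\Lambda$ is not a top, then on the line it
equals $x^{p+1}y^q+x^py^{q+1}$, a sum of two heavier elements of
$\Lambda$. So each element of $\Lambda$ is a combination of tops which
are at least as heavy. By independence, the $i$-th heaviest element of
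$B'$ is no heavier than the $i$-th heaviest top, and the claim follows.

Second, no non-trivial combination of the elements of $B$ restricts to a
multiple of $y^{s-1}=(1-x)^{s-1}$. The degree $p+h_p-1$ of the top of
column $p$ is non-decreasing in $p$, and is at most $w-1$. Let
$a\le p<b$ be the columns whose tops have the least degree occurring in
$B$. Then $B$ comes from the columns $a\le p<a+c$ and $b\le p<w$, where
$c\ge1$ and $c+w-b=s-1$. Put $t=b-a-c\ge0$. A combination divisible by
$(1-x)^{s-1}$ gives an identity
\begin{equation}
x^a(1-x)^{h_a-c}A(x)+x^bC(x)=x^a(1-x)^{s-1}S(x),
\end{equation}
with $\deg A<c$ and $\deg S<t$. Let $e=s-1-h_a+c$, so that $e\ge c$ by
\eqref{size}. Then $(1-x)^eS\equiv A \pmod{x^{c+t}}$. Thus $(1-x)^eS$
has degree less than $e+t$ and lacks the $t$ terms
$x^c,\dots,x^{c+t-1}$. It has at most $e$ terms and a positive root of
multiplicity at least $e$, so it is zero by Descartes' Rule of Signs.
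The combination therefore vanishes on the line. The elements of $B$ have
distinct orders at $x=0$, so it is trivial.

By induction, there are $s-1$ lines $y=\alpha_ix+\beta_i$, with distinct
slopes, whose set $V$ of vertices has
$\det(\Lambda\smallsetminus B\,|\,V)\ne0$. Move these lines by
$(x,y)\mapsto(\ep x,\ep^{1+\theta}y)$, and add the line $x+y=1$. For
small $\ep>0$ the new vertices are $(1-y_i,y_i)$, where the $y_i$ are
distinct and tend to 0. Laplace expansion gives the full determinant as
\begin{equation}\label{laplace}
\prod_{i<j}(y_j-y_i)\sum_{|B'|=s-1}\pm\,
\ep^{\operatorname{wt}(\Lambda\smallsetminus B')}\,
\det(\Lambda\smallsetminus B'\,|\,V)\,T_{B'}(y_1,\dots,y_{s-1}).
\end{equation}
Here the polynomial $T_{B'}$ is the determinant of $B'$ at the new
vertices, divided by the Vandermonde product. By the first claim, every
non-zero term with $B'\ne B$ carries a higher power of $\ep$ than the
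term with $B'=B$. By the second claim, $T_B(0,\dots,0)\ne0$. So
\eqref{laplace} is non-zero for small $\ep>0$.
\end{proof}

\begin{proposition}\label{nodes}
Suppose $d\ge3$, and let $U_1,\dots,U_l$ be spaces of real ternary
forms, each of dimension at most $g$. Then there is an admissible
$X\in H_d$ such that no non-zero element of any $U_j$ vanishes at all
the nodes of $X$.
\end{proposition}
\begin{proof}
Consider triples of complex binary forms of degree $d$, as points of
$\cc^{3d+3}$. Let $\Omega_j$ consist of those which birationally
parametrize a curve of degree $d$ with $g$ nodes, such that no non-zero
element of $U_j\otimes\cc$ vanishes at all the nodes. This set is
constructible, and is open in the usual topology.

It is also non-empty. Take $d-1$ lines as in Lemma \ref{star}, and add a
general line $L_0$. By Severi's theorem (see \cite{Ha}), any set of
nodes of a nodal plane curve can be smoothed by an arbitrarily small
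deformation which keeps the other nodes. Smooth the $d-1$ nodes on
$L_0$. This joins all the components, so the new curve is irreducible.
It has $g$ nodes, hence is rational, and these nodes are close to the
vertices of the $d-1$ lines.

The complement of $\bigcap\Omega_j$ therefore lies in a proper algebraic
subset of $\cc^{3d+3}$. Such a subset contains no non-empty open subset
of $\rr^{3d+3}$. But every real triple close to the one in Example
\ref{harnack} parametrizes an admissible curve, since a transverse
crossing of conjugate branches persists under real perturbation.
\end{proof}

\section{The lower bound}

Hilbert perturbed a sum of squares by a form with prescribed behavior at
its zeros. We do the same with the single square $X^2$.

\begin{theorem}\label{lower}
Suppose $d\ge3$, and let $U_1,\dots,U_l$ be spaces of ternary forms, of
any degrees, each of dimension at most $\binom{d-1}2$. Then some
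positive definite $F\in P_{3,2d}$ has no multiplier in
$\Sigma(U_1)\cup\dots\cup\Sigma(U_l)$.
\end{theorem}
\begin{proof}
Take $X$ from Proposition \ref{nodes}, with nodes $\pi_1,\dots,\pi_g$,
and let $Z\subset\rr^3$ be its real zero set. Choose a real linear form
$L$ which vanishes at no $\pi_i$, and a real vector $v\ne0$ which is
proportional to no $\pi_i$. With $\sigma=x^2+y^2+z^2$, let
\begin{equation}
G=\sigma|\nabla X|^2+cL^{d+1}\,\partial_vX\ \in H_{2d}.
\end{equation}
The nodes are isolated real points, so the non-singular real points of
the projective curve form a compact set. For small $c>0$, $G$ is
positive on this set. Also $G(\pi_i)=0$, so $G\ge0$ on $Z$. The Hessian
matrix of $X$ at a node has rank two, with kernel spanned by the node.
Hence
\begin{equation}\label{grad}
\nabla G(\pi_i)=cL(\pi_i)^{d+1}\operatorname{Hess}X(\pi_i)\,v\ne0 .
\end{equation}

For $\ep>0$, the form $G+\ep\sigma^d$ is positive on a neighborhood of
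$Z$ in the unit sphere. So there is an $M_\ep$ for which
\begin{equation}
F_\ep=M_\ep X^2+G+\ep\sigma^d
\end{equation}
is positive definite. Suppose the theorem fails. Then for some
$U=U_j\subseteq H_m$ and some sequence $\ep\to0$, each $F_\ep$ has a
multiplier $Q_\ep\in\Sigma^1(U)$. We may assume that
$Q_\ep\to Q\in\Sigma^1(U)$.

The restriction of $Q_\ep(G+\ep\sigma^d)$ to $Z$ agrees with that of
$Q_\ep F_\ep$, so it lies in the closed cone $\Sigma(H_{d+m}|_Z)$. The
same is then true of $QG$. Since $X$ is irreducible and has infinitely
many real projective zeros, it follows that
\begin{equation}\label{identity}
QG=\sum_hp_h^2+XT
\end{equation}
for some real forms $p_h$ and $T$. Evaluation at $\pi_i$ shows that
every $p_h(\pi_i)=0$. Since $X$ is singular at $\pi_i$, the right side
of \eqref{identity} has zero gradient there. The left side has gradient
$Q(\pi_i)\nabla G(\pi_i)$, so $Q(\pi_i)=0$ by \eqref{grad}. But $Q$ is a
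non-zero sum of squares of elements of $U$, and each of these elements
must now vanish at all the nodes. This contradicts the choice of $X$.
\end{proof}

Theorems \ref{upper} and \ref{lower} together prove \eqref{main}; for
$d\le2$ no lower bound is needed. Taking $U_1$ to be the binary forms of
degree $g-1$, we also obtain the exact degree in Landau's setting.

\begin{corollary}
For every psd polynomial $f(x,y)$ of degree $2d$, there is a non-zero
psd polynomial $q(x)$ of degree at most $(d-1)(d-2)$ such that $qf$ is
sos. For no $d$ can this bound be lowered.
\end{corollary}

\section{Ternary forms of degree twelve}

The proof of Theorem \ref{upper} used the fact that $-\la(FQ)$ was a
positive combination of evaluations. For $U=H_m$ this can fail, but a
second application of Lemma \ref{drop} limits the failure.

\begin{theorem}\label{degree}
If $3m\ge\binom{d-1}2+2$, then every $F\in P_{3,2d}$ has a multiplier of
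degree $2m$.
\end{theorem}
\begin{proof}
By Lemma \ref{closed}, we may assume that $F$ is positive definite.
Suppose it has no multiplier in $\Sigma(H_m)$. Let $k=d+m$, take $\la$
as in \eqref{signs}, and put $\phi(Q)=-\la(FQ)$. Then $\phi(q^2)$ is
positive definite on $H_m$.

Fix $0\ne\pi_0\in\rr^3$, and define $A\in H_m$ by the condition that
$\phi(Aq)=q(\pi_0)$ for all $q\in H_m$. Then $A(\pi_0)=\phi(A^2)>0$. A
variation $\dot\la$ changes $A$ according to
$\phi(\dot Aq)=\dot\la(FAq)$. The right side is an arbitrary functional
of $q$, since multiplication by $FA$ is injective. So the map
$\la\mapsto A$ is open. The conditions \eqref{signs} are open as well,
and we may assume that $A$ is irreducible.

The functional $\phi(Q)-Q(\pi_0)/A(\pi_0)$ vanishes on the multiples of
$A$. By Lemmas \ref{drop} and \ref{finite},
\begin{equation}\label{phi}
\phi(Q)=\frac{Q(\pi_0)}{A(\pi_0)}+\re(cQ(\pi))+\mu(Q),
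\end{equation}
where $\mu$ is a functional on an algebra $R$ of dimension $m^2$. Since
$n_+(\phi)=N_m$, we have $n_+(\mu)\ge N_m-2$. Therefore
\begin{equation}
n_-(\mu)\le m^2-N_m+2=N_m-3m .
\end{equation}

Choose an irreducible positive definite $F_1$ close to $F$, which
vanishes neither at $\pi$ nor at any complex point of $R$. The linear
map $\la\mapsto\la(F_1\,\cdot\,)$ is surjective and depends continuously
on $F_1$. Hence there is a functional $\la_1$ with
$-\la_1(F_1Q)=\phi(Q)$, close enough to $\la$ that $n_+(\la_1)=N_k$. For
$P\in H_{2k}$, put
\begin{equation}
\psi(P)=\frac{P(\pi_0)}{A(\pi_0)F_1(\pi_0)}
+\re\left(\frac{cP(\pi)}{F_1(\pi)}\right)+\mu\left(\frac P{F_1}\right).
\end{equation}
By Lemma \ref{finite}(2), $F_1$ is the square of a unit in $R$. Thus
$n_-(\psi)\le1+N_m-3m$. By \eqref{phi}, $\la_1+\psi$ vanishes on the
multiples of $F_1$. Using the identity $N_k-N_m=dk+1-g$, we get
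\begin{equation}
n_+(\la_1+\psi)\ge N_k-n_-(\psi)\ge dk+3m-g\ge dk+2 ,
\end{equation}
which contradicts Proposition \ref{curve}.
\end{proof}

\begin{corollary}\label{twelve}
Every form in $P_{3,12}$ has a multiplier of degree 8, and some form in
$P_{3,12}$ has none of smaller degree.
\end{corollary}
\begin{proof}
Here $d=6$ and $g=10$, so Theorem \ref{degree} applies with $m=4$. A
multiplier of degree at most 6, multiplied by a power of $z^2$, lies in
$\Sigma(H_3)$. Since $\dim H_3=10$, Theorem \ref{lower} completes the
proof.
\end{proof}

The same argument gives the known optimal degrees 2, 4 and 6 for $2d=6$,
8 and 10.

\section{Forms in more variables}

Blekherman, Gouveia and Pfeiffer \cite[Theorem 4.1]{BGP} constructed,
for each $j\ge1$, a psd quartic polynomial $f$ in $2j+2$ variables with
the following property: if $q\ne0$ and $qf$ are both sos, then
$\deg q\ge2j$. A degeneration turns this bound on degree into a bound on
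dimension.

\begin{theorem}
If $d\ge2$, $j\ge1$ and $2j+3\le n$, then
$\rho(n,2d)\ge\binom{n-j-2}j$. In particular,
$\rho(n,4)\ge\bigl(\frac{1+\sqrt5}2\bigr)^{n-o(n)}$.
\end{theorem}
\begin{proof}
The spaces of denominators of a given degree and dimension are permuted
by $GL_n(\rr)$, and form a closed set by Lemma \ref{closed}. So we may
replace such a space $U$ by its generic initial space. By Galligo's
theorem \cite[\S15.9]{Ei}, this is spanned by a set of monomials which
is closed under replacing a factor $x_b$ by $x_a$ when $a<b$.

Let $t=n-2j-2$ and $F=x_t^{2d}f(x_{t+1}/x_t,\dots,x_n/x_t)$, and let
$Q\in\Sigma(U)$ be a multiplier for $F$. Set $x_t=1$, and give
$x_1,\dots,x_{t-1}$ real values for which $Q$ remains non-zero. The
result has degree at least $2j$. So $U$ contains a monomial $MM'$, where
$M'$ is a monomial of degree $j$ in $x_{t+1},\dots,x_n$. It then
contains $MM''$ for every monomial $M''$ of degree $j$ in
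$x_1,\dots,x_{t+1}$, and there are $\binom{t+j}j$ of these. The last
assertion holds because $\sum_{j\ge0}\binom{n-j-2}j$ is a Fibonacci
number.
\end{proof}

The forms in section five were obtained by a limiting argument. Our last
example is completely explicit. Let $A$ be an $r\times r$ matrix of
quaternions. Replacing each entry by the usual complex $2\times2$ block
gives a matrix $\chi(A)$. The {\it Study determinant}
\begin{equation}
D_r(A)=\det\chi(A)
\end{equation}
is a psd form of degree $2r$ in $4r^2$ real variables. The quartic $D_2$
expresses the Cauchy--Schwarz inequality for quaternions, and is known
not to be sos; see Ge and Tang \cite{GT}.

\begin{theorem}\label{study}
The least degree of a multiplier for $D_r$ is $r(r-1)$.
\end{theorem}
\begin{proof}
Let $A_j$ be the leading $j\times j$ submatrix of $A$, write
$D_j=D_j(A_j)$, and let $D_0=1$. The adjugate of $\chi(A_j)$ is
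$D_j\,\chi(A_j^{-1})$. Its last diagonal $2\times2$ block therefore
represents a quaternion whose four coordinates are real forms. By
Jacobi's identity, the determinant of this block is $D_jD_{j-1}$, which
is thus a sum of four squares. Pairing consecutive factors as Hilbert
did, we see that $D_1\cdots D_{r-1}$ and $D_1\cdots D_r$ are both sos.
The first is a multiplier of degree $r(r-1)$.

For the lower bound, note that the matrices $\chi(A)$ make up a real
form of the space of complex $2r\times2r$ matrices. We may therefore
regard any form in $A$ as a polynomial $p$ on the latter space. Let
$T=\operatorname{diag}(t_1,t_1,\dots,t_r,t_r)$, and expand
\begin{equation}
p(STS')=\sum_\nu c_\nu(S,S')\,t_1^{\nu_1}\cdots t_r^{\nu_r}
\end{equation}
for variable matrices $S,S'$. If $p\ne0$, let $\nu(p)$ be the
lexicographically largest $\nu$ with $c_\nu\ne0$. Its entries add up to
$\deg p$. We have $\nu(pq)=\nu(p)+\nu(q)$ and $\nu(D_r)=(2,\dots,2)$. If
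$p$ is a real form, then each $c_\nu$ is real on the Zariski dense set
where $S$ and $S'$ come from quaternion matrices. So leading
coefficients cannot cancel in a sum of squares, and
\begin{equation}\label{max}
\nu\Bigl(\sum p_i^2\Bigr)=2\max_i\nu(p_i).
\end{equation}

We claim that for every $p\ne0$ there is a partition
$\alpha_1\ge\dots\ge\alpha_{2r}\ge0$ with
\begin{equation}\label{pairs}
\nu(p)=(\alpha_1+\alpha_2,\ \alpha_3+\alpha_4,\ \dots,\
\alpha_{2r-1}+\alpha_{2r}).
\end{equation}
By the Cauchy decomposition (see \cite{FH}),
$p(Y)=\sum_\alpha\tr(C_\alpha\,\tau_\alpha(Y))$, where the $\tau_\alpha$
are distinct irreducible polynomial representations of $GL_{2r}(\cc)$
and each $C_\alpha\ne0$. Write
$\tau_\alpha(T)=\sum_\nu E_{\alpha,\nu}t^\nu$. Then
\begin{equation}
c_\nu(S,S')=\sum_\alpha
\tr\bigl(C_\alpha\,\tau_\alpha(S)\,E_{\alpha,\nu}\,\tau_\alpha(S')\bigr).
\end{equation}
By the density theorem, the tuples $(\tau_\alpha(S))_\alpha$ span the
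product of the full matrix algebras. Hence $c_\nu\ne0$ if and only if
some $E_{\alpha,\nu}\ne0$. Every weight of $\tau_\alpha$ is dominated by
the highest weight $\alpha$, so the largest $\nu$ with
$E_{\alpha,\nu}\ne0$ is the right side of \eqref{pairs}. This proves the
claim.

By \eqref{pairs}, the entries of $\nu(p)$ are non-increasing. If two
consecutive entries are equal, then four consecutive parts of $\alpha$
are equal, and the common entry is even.

Now let $Q$ be a multiplier for $D_r$. By \eqref{max}, $\nu(Q)=2\nu$ and
$\nu(QD_r)=2\nu'$, where both $\nu$ and $\nu'$ have the shape
\eqref{pairs}. Moreover, $\nu'=\nu+(1,\dots,1)$. If $\nu_i=\nu_{i+1}$,
then $\nu_i$ and $\nu_i+1$ would both be even. So
$\nu_1>\dots>\nu_r\ge0$, and
\begin{equation}
\deg Q=2\sum_i\nu_i\ge2\bigl(0+1+\dots+(r-1)\bigr)=r(r-1).
\end{equation}
\end{proof}

We close with some open questions. The space $H_{d-3}$ has dimension
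exactly $\binom{d-1}2$, so $H_{d-2}$ is the first of the spaces $H_m$
which Theorem \ref{lower} allows. By Theorems \ref{upper} and
\ref{degree}, it is a space of denominators for $2\le d\le6$.

\begin{conjecture}
For $d\ge2$, every form in $P_{3,2d}$ has a multiplier of degree $2d-4$.
\end{conjecture}

This would say that the psd factor in the first step of Hilbert's
descent can be chosen to be sos. In the first case left open by our
results, $2d=14$, they show that the optimal degree is 10 or 12. In four
variables, \cite{Re2} and \cite{CP} give $2\le\rho(4,4)\le4$, and we do
not know which value is correct.

\begin{thebibliography}{99}

\bibitem{Ar} E. Artin, \emph{\"Uber die Zerlegung definiter Funktionen
in Quadrate}, Abh. Math. Sem. Univ. Hamburg \textbf{5} (1927), 100--115.

\bibitem{BGP} G. Blekherman, J. Gouveia and J. Pfeiffer, \emph{Sums of
squares on the hypercube}, Math. Z. \textbf{284} (2016), 41--54.

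\bibitem{BSSV} G. Blekherman, R. Sinn, G. G. Smith and M. Velasco,
\emph{Nonnegativity certificates on real algebraic surfaces},
arXiv:2409.08834.

\bibitem{BSV} G. Blekherman, G. G. Smith and M. Velasco, \emph{Sharp
degree bounds for sum-of-squares certificates on projective curves},
J. Math. Pures Appl. \textbf{129} (2019), 61--86.

\bibitem{CP} N. Coleman and D. V. Pasechnik, \emph{The cases of Hilbert
17th Problem where a quadratic multiplier suffices}, arXiv:2612.43148.

\bibitem{Ei} D. Eisenbud, \emph{Commutative Algebra with a View Toward
Algebraic Geometry}, Springer, New York, 1995.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory: A
First Course}, Springer, New York, 1991.

\bibitem{GT} J. Ge and Z. Tang, \emph{Isoparametric polynomials and sums
of squares}, Int. Math. Res. Not. (2023).

\bibitem{Ha} J. Harris, \emph{On the Severi problem}, Invent. Math.
\textbf{84} (1986), 445--461.

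\bibitem{Hi1} D. Hilbert, \emph{\"Uber die Darstellung definiter Formen
als Summe von Formenquadraten}, Math. Ann. \textbf{32} (1888), 342--350.

\bibitem{Hi2} D. Hilbert, \emph{\"Uber tern\"are definite Formen}, Acta
Math. \textbf{17} (1893), 169--197.

\bibitem{KO} R. Kenyon and A. Okounkov, \emph{Planar dimers and Harnack
curves}, Duke Math. J. \textbf{131} (2006), 499--524.

\bibitem{La} E. Landau, \emph{\"Uber die Darstellung definiter
Funktionen durch Quadrate}, Math. Ann. \textbf{62} (1906), 272--285.

\bibitem{Re1} B. Reznick, \emph{Uniform denominators in Hilbert's
Seventeenth Problem}, Math. Z. \textbf{220} (1995), 75--97.

\bibitem{Re2} B. Reznick, \emph{On the absence of uniform denominators
in Hilbert's 17th problem}, Proc. Amer. Math. Soc. \textbf{133} (2005),
2829--2834.

\bibitem{Re3} B. Reznick, \emph{On Hilbert's construction of positive
polynomials}, arXiv:0707.2156.

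\end{thebibliography}

\end{document}
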